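\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{The alpha invariant and the Hilbert series at $-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baraglia's theorem that the total degree and Pontryagin classes determine the alpha invariant of a spin complete intersection of complex dimension $1 \; ({\rm mod} \; 4)$. The proof consists of subtracting two Hilbert series and evaluating at $-1$. The same method yields a closed formula for the alpha invariant in terms of the total degree and Pontryagin classes.
\end{abstract}

\maketitle

\section{Introduction}

Given positive integers $\underline{d} = (d_1, \dots , d_k)$, let $X = X_n(\underline{d}) \subset \mathbb{CP}^{n+k}$ be a smooth complete intersection of hypersurfaces of these degrees, and let $x \in H^2(X ; \mathbb{Z})$ be the hyperplane class. The {\em total degree} of $X$ is $d_{tot} = \int_X x^n = d_1 \cdots d_k$. For $2j \le n$ there is a unique integer $p_j$ with $p_j(TX) = p_j x^{2j}$. Two complete intersections of dimension $n$ are said to have the same Pontryagin classes when these integers agree.

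The Sullivan Conjecture asserts that for $n \ge 3$ the total degree, Pontryagin classes and Euler characteristic determine $X$ up to diffeomorphism. Crowley and Nagy proved the case $n=4$ in \cite{crna}, where the earlier history can be found. Recent preprints of Shen \cite{shen} and Hu \cite{hu} give proofs for $n = 5,6$ and for all $n \ge 3$ respectively.

If $X$ is spin and $n = 1 \; ({\rm mod} \; 4)$, $n \ge 5$, then $X$ has a further diffeomorphism invariant, its alpha invariant $\alpha(X) \in KO^{-2n}(pt) \cong \mathbb{Z}_2$. The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}[Baraglia {\cite[Theorem 1.1]{bar}}]\label{thm:main}
Let $n \ge 5$ with $n = 1 \; ({\rm mod} \; 4)$. If two $n$-dimensional spin complete intersections $X$ and $X'$, of any codimensions, have equal total degrees and equal Pontryagin classes, then $\alpha(X) = \alpha(X')$.
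\end{theorem}

The proof in \cite{bar} uses the $KO$-theory of projective space and the von Staudt--Clausen theorem on Bernoulli numbers to reduce the statement to a divisibility property of power sums of the degrees. That property is checked in four cases, according to the power of $2$ in $d_{tot}$, with additional arguments for $n = 5, 9, 13$. Shen quotes the theorem in his treatment of $n=5$ \cite[Lemma 2.4]{shen}. It also follows from Hu's much stronger normal bordism theorem \cite[Theorem 1.2]{hu}, whose proof uses the Sullivan splitting of $G/O$ and estimates of Adams filtrations.

Our proof has no cases and no divisibility estimates. The alpha invariant is the parity of the constant term of a shifted Hilbert series $F_X(t)$. Under the hypotheses of the theorem, Riemann--Roch shows that $F_X - F_{X'}$ is a Laurent polynomial. It has integer coefficients, is invariant under $t \mapsto t^{-1}$, and vanishes at $t=-1$, because $F_X(-1)$ depends only on $n$ and $d_{tot}$. Its constant term is therefore even.

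Baraglia points out that Theorem \ref{thm:main} gives no way of computing $\alpha(X)$ from the data which determine it. Formulas in terms of the individual degrees $d_i$ are due to Fang and Shao \cite{fash}, Baraglia \cite{bar}, and Wang, Yu and Wang \cite{wyw}. Our method gives a formula in terms of $d_{tot}$ and the Pontryagin classes, which to our knowledge is new. For an integer $a$ set
\[
\varepsilon(a) = \sin(\pi a/2) = \begin{cases} 0 & \text{if } a \text{ is even}, \\ \pm 1 & \text{if } a = \pm 1 \; ({\rm mod} \; 4), \end{cases}
\]
and observe that $\varepsilon(ab) = \varepsilon(a)\varepsilon(b)$.

\begin{theorem}\label{thm:formula}
Let $X$ be a spin complete intersection of dimension $n \ge 5$ with $n = 1 \; ({\rm mod} \; 4)$. Then
\[
\frac{1}{2} \int_X \hat{A}(TX) \tanh(x/2) \; - \; \frac{\varepsilon(d_{tot})}{2^{n+1}}
\]
is an integer, and its reduction mod $2$ is $\alpha(X)$.
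\end{theorem}

Several ingredients come from earlier work. The description of $\alpha(X)$ as a coefficient of the Hilbert series is Baraglia's \cite[Theorem 5.5, Corollary 5.6]{bar}, although he does not use it for Theorem \ref{thm:main}. We include its proof. He also pairs off the terms of a symmetric Laurent polynomial mod $2$, for a different purpose, in \cite[Lemma 5.12]{bar}. The symmetry of $F_X$ is an instance of the usual symmetry for Gorenstein rings \cite{sta}. Hu compares stable normal bundles by evaluating their characters at $-1$ \cite[Lemma 3.4]{hu}. In connection with Theorem \ref{thm:formula}, residues were used by Brooks to compute $\hat{A}$-genera of complete intersections \cite{bro}, and similar $\tanh$ terms occur in Zhang's Rokhlin congruences \cite{zha}. What we add is the observation that the Hilbert polynomial and the single value $F_X(-1)$ together determine $\alpha(X)$.

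Sections \ref{sec:hilb} and \ref{sec:pont} derive the properties of $F_X$ from textbook results, and Section \ref{sec:main} combines them to prove Theorem \ref{thm:main}. The remaining sections are not needed for that proof. We prove Theorem \ref{thm:formula} in Section \ref{sec:formula} and write it out in low dimensions in Section \ref{sec:low}.

\section{The Hilbert series and the alpha invariant}\label{sec:hilb}

We begin with the classical computation of the cohomology of a complete intersection.

\begin{lemma}\label{lem:coh}
Let $X = X_n(\underline{d})$ with $n \ge 1$. Then $H^q(X ; \mathcal{O}(j)) = 0$ for $0 < q < n$ and all $j \in \mathbb{Z}$, and
\[
\sum_{j \in \mathbb{Z}} \dim H^0(X ; \mathcal{O}(j)) \, t^j = \frac{(1-t^{d_1}) \cdots (1-t^{d_k})}{(1-t)^{n+k+1}}.
\]
\end{lemma}
\begin{proof}
We allow $X$ to be any subscheme defined by a regular sequence of $k$ homogeneous polynomials and use induction on $k$. The case $k=0$ is the cohomology of projective space \cite[Theorem III.5.1]{har}. For $k>0$, let $Y$ be the $(n+1)$-dimensional subscheme defined by the first $k-1$ polynomials, so that
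\[
0 \to \mathcal{O}_Y(j-d_k) \to \mathcal{O}_Y(j) \to \mathcal{O}_X(j) \to 0
\]
is exact. By induction the first two sheaves have no cohomology in degrees $1, \dots , n$. Hence the third has none in degrees $1, \dots , n-1$, and the sequence of global sections is exact. The series for $X$ is thus $1-t^{d_k}$ times the series for $Y$.
\end{proof}

From now on $X = X_n(\underline{d})$ is spin, $n \ge 5$ and $n = 1 \; ({\rm mod} \; 4)$. The Lefschetz hyperplane theorem says that $X$ is simply-connected and $H^2(X ; \mathbb{Z}) = \mathbb{Z}x$. As $c_1(TX)$ is even, adjunction gives $K_X = \mathcal{O}(2m)$, where
\[
m = \tfrac{1}{2}( d_1 + \cdots + d_k - n - k - 1)
\]
is an integer. The unique spin structure corresponds to the square root $\mathcal{O}(m)$ of $K_X$. Define
\[
h_j = \dim H^0( X ; \mathcal{O}(m+j)), \qquad F_X(t) = \sum_{j \in \mathbb{Z}} h_j t^j.
\]
By Lemma \ref{lem:coh}, $F_X$ is the Laurent expansion at $t=0$ of a rational function, with which we identify it:
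\begin{equation}\label{equ:F}
F_X(t) = t^{-m} \, \frac{(1-t^{d_1}) \cdots (1-t^{d_k})}{(1-t)^{n+k+1}}.
\end{equation}

\begin{lemma}\label{lem:alpha}
We have $\alpha(X) = h_0 \; ({\rm mod} \; 2)$.
\end{lemma}
\begin{proof}
We use two standard facts. On a closed spin manifold of real dimension $2 \; ({\rm mod} \; 8)$, the alpha invariant is the parity of the complex dimension of the space of positive harmonic spinors (\cite{as}, see also \cite[\S II.7, \S III.16]{lm}). On a compact K\"ahler manifold with spin structure given by a square root $L$ of the canonical bundle, this space is the sum of the cohomology groups of $L$ in even degrees \cite[\S 2.1]{hit}. Here $L = \mathcal{O}(m)$ and $n$ is odd, so by Lemma \ref{lem:coh} only $H^0$ contributes.
\end{proof}

\begin{lemma}\label{lem:value}
We have $F_X(t^{-1}) = F_X(t)$. Moreover $F_X$ is regular at $t=-1$, and
\[
F_X(-1) = - \frac{\varepsilon(d_{tot})}{2^{n+1}}.
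\]
\end{lemma}
\begin{proof}
Put $t = s^2$ in Equation (\ref{equ:F}). Using the definition of $m$ and the fact that $n+1$ is even, we get
\begin{equation}\label{equ:Fs}
F_X(s^2) = \frac{1}{(s-s^{-1})^{n+1}} \prod_{i=1}^k \frac{s^{d_i} - s^{-d_i}}{s - s^{-1}}.
\end{equation}
Every factor is invariant under $s \mapsto s^{-1}$. At $s = \sqrt{-1}$ we have $(s-s^{-1})^{n+1} = -2^{n+1}$, and the product over $i$ equals $\varepsilon(d_1) \cdots \varepsilon(d_k) = \varepsilon(d_{tot})$.
\end{proof}

\section{Pontryagin classes and Riemann--Roch}\label{sec:pont}

The Pontryagin classes enter only through the Hilbert polynomial.

\begin{lemma}\label{lem:rr}
There is a polynomial $P$, depending only on $n$, $d_{tot}$ and the Pontryagin classes of $X$, such that $h_j = P(j)$ for all sufficiently large $j$.
\end{lemma}
\begin{proof}
For large $j$ the higher cohomology of $\mathcal{O}(m+j)$ vanishes by Serre's theorem \cite[Theorem III.5.2]{har}. The Todd class of $X$ is $e^{c_1(TX)/2} \hat{A}(TX) = e^{-mx} \hat{A}(TX)$, so for such $j$ the Hirzebruch--Riemann--Roch theorem \cite{hir} gives
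\[
h_j = \chi( X ; \mathcal{O}(m+j) ) = \int_X e^{jx} \hat{A}(TX).
\]
This has the required form, since $\hat{A}(TX)$ is a universal polynomial in the Pontryagin classes and $\int_X x^n = d_{tot}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write
\[
G(t) = F_X(t) - F_{X'}(t) = \sum_{j \in \mathbb{Z}} g_j t^j, \qquad g_j \in \mathbb{Z}.
\]
Both series involve only finitely many negative powers of $t$, and $g_j = 0$ for large $j$ by Lemma \ref{lem:rr}. So $G$ is a Laurent polynomial. By Lemma \ref{lem:value} we have $g_{-j} = g_j$ and, since the total degrees agree,
\[
0 = G(-1) = g_0 + 2 \sum_{j \ge 1} (-1)^j g_j.
\]
Thus $g_0$ is even. By Lemma \ref{lem:alpha}, this says that $\alpha(X) = \alpha(X')$.
\end{proof}

\section{A formula for the alpha invariant}\label{sec:formula}

For a single complete intersection, the residue theorem takes the place of evaluation at $-1$.

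\begin{proof}[Proof of Theorem \ref{thm:formula}]
Consider the rational $1$-form
\[
\omega = F_X(t) \, \frac{1-t}{1+t} \, \frac{dt}{t}
\]
on the Riemann sphere. By Equation (\ref{equ:F}) it is regular away from $0, \infty, -1$ and $1$.

Since $(1-t)/(1+t) = 1 - 2t + 2t^2 - \cdots$, the residue at $0$ is the integer
\[
N = h_0 + 2\sum_{j \ge 1} (-1)^j h_{-j},
\]
which reduces mod $2$ to $\alpha(X)$ by Lemma \ref{lem:alpha}. Lemma \ref{lem:value} shows that $\omega$ is invariant under $t \mapsto t^{-1}$, so the residue at $\infty$ is also $N$. The same lemma gives
\[
\Res_{t=-1} \omega = -2F_X(-1) = \frac{\varepsilon(d_{tot})}{2^n}.
\]

Near $t=1$ we use the coordinate $t = e^z$, in which $\omega = -F_X(e^z) \tanh(z/2) \, dz$. The Euler and normal bundle sequences show that $TX$ is stably equivalent to $(n+k+1)\mathcal{O}(1) - \sum_i \mathcal{O}(d_i)$. Hence $\hat{A}(TX) = A(x)$, where
\[
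A(z) = \left( \frac{z/2}{\sinh(z/2)} \right)^{n+k+1} \prod_{i=1}^k \frac{\sinh(d_i z/2)}{d_i z/2}.
\]
Equation (\ref{equ:Fs}) with $s = e^{z/2}$ reads $F_X(e^z) = d_{tot} \, z^{-n-1} A(z)$. The residue at $1$ is therefore $-d_{tot}$ times the coefficient of $z^n$ in $A(z)\tanh(z/2)$, that is,
\[
\Res_{t=1} \omega = - \int_X \hat{A}(TX) \tanh(x/2).
\]
The four residues sum to zero, so
\[
N = \frac{1}{2} \int_X \hat{A}(TX) \tanh(x/2) - \frac{\varepsilon(d_{tot})}{2^{n+1}}. \qedhere
\]
\end{proof}

\section{The cases $n=1$ and $n=5$}\label{sec:low}

We used $n \ge 5$ only to know that $m$ is an integer and that the spin structure is the one given by $\mathcal{O}(m)$. Both theorems therefore hold for $n=1$ if we take these as hypotheses. Theorem \ref{thm:formula} then combines the three cases of \cite[Theorem 6.1]{bar} in one expression.

\begin{corollary}
Let $X = X_1(\underline{d})$ and suppose that $m$ is an integer. The spin structure given by $\mathcal{O}(m)$ has
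\[
\alpha(X) = \frac{d_{tot} - \varepsilon(d_{tot})}{4} \; ({\rm mod} \; 2).
\]
\end{corollary}
\begin{proof}
On a curve $\hat{A}(TX) \tanh(x/2) = x/2$.
\end{proof}

\begin{corollary}
Let $X = X_5(\underline{d})$ be spin, with Pontryagin classes $p_1 x^2$ and $p_2 x^4$. Then
\[
\alpha(X) = \frac{ d_{tot} \, ( 7p_1^2 - 4p_2 + 20 p_1 + 48 ) }{23040} - \frac{\varepsilon(d_{tot})}{64} \; ({\rm mod} \; 2).
\]
\end{corollary}
\begin{proof}
Substitute into Theorem \ref{thm:formula} the expansions
\[
\hat{A}(TX) = 1 - \frac{p_1}{24} x^2 + \frac{7p_1^2 - 4p_2}{5760} x^4, \qquad \tanh(x/2) = \frac{x}{2} - \frac{x^3}{24} + \frac{x^5}{240}. \qedhere
\]
\end{proof}

For example, $(d_{tot}, p_1, p_2)$ equals $(1,6,15)$ for $\mathbb{CP}^5$, $(7,-42,2079)$ for $X_5(7)$ and $(12,-32,1164)$ for $X_5(2,6)$. The formula gives $0$, $1$ and $1$. This agrees with Lemma \ref{lem:alpha}, since $m<0$ in the first example and $m=0$ in the other two.

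\begin{thebibliography}{99}

\bibitem{as} M. F. Atiyah, I. M. Singer, The index of elliptic operators. V. {\em Ann. of Math.} (2) {\bf 93} (1971), 139--149.

\bibitem{bar} D. Baraglia, The alpha invariant of complete intersections. arXiv:2002.06750 (2020).

\bibitem{bro} R. Brooks, The $\hat{A}$-genus of complex hypersurfaces and complete intersections. {\em Proc. Amer. Math. Soc.} {\bf 87} (1983), 528--532.

\bibitem{crna} D. Crowley, Cs. Nagy, The smooth classification of $4$-dimensional complete intersections. {\em Geom. Topol.} {\bf 29} (2025), 269--311.

\bibitem{fash} F. Fang, P. Shao, Complete intersections with metrics of positive scalar curvature. {\em C. R. Acad. Sci. Paris, Ser. I} {\bf 347} (2009), doi:10.1016/j.crma.2009.03.033.

\bibitem{har} R. Hartshorne, {\em Algebraic geometry}. Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{hir} F. Hirzebruch, {\em Topological methods in algebraic geometry}. Classics in Mathematics, Springer, 1995.

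\bibitem{hit} N. Hitchin, Harmonic spinors. {\em Adv. Math.} {\bf 14} (1974), 1--55.

\bibitem{hu} W. Hu, The smooth classification of complex complete intersections. arXiv:2612.25857 (2026).

\bibitem{lm} H. B. Lawson, M.-L. Michelsohn, {\em Spin geometry}. Princeton University Press, 1989.

\bibitem{shen} W. Shen, The smooth classification of complete intersections in low dimensions. arXiv:2612.04398 (2026).

\bibitem{sta} R. P. Stanley, Hilbert functions of graded algebras. {\em Adv. Math.} {\bf 28} (1978), 57--83.

\bibitem{wyw} J. Wang, Z. Yu, Y. Wang, The Hirzebruch genera of complete intersections. arXiv:2003.02049 (2020).

\bibitem{zha} W. Zhang, Circle bundles, adiabatic limits of $\eta$-invariants and Rokhlin congruences. {\em Ann. Inst. Fourier} {\bf 44} (1994), 249--270.

\end{thebibliography}

\end{document}
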